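# Uniqueness of the Universal Action Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral action rests on two hypotheses: that the action depends only on the spectrum of the Dirac operator, and that it is the trace of a function of this operator. We show that the second is not needed to obtain the standard model coupled to gravity. In any local bosonic action that depends only on the spectrum, the terms of dimension at most four form a linear combination of the first three heat coefficients. It suffices to impose this invariance on finite disjoint unions of four-manifolds, with one quark Yukawa coupling ranging over an arbitrarily small interval. The relations among the gauge, Higgs and gravitational couplings are therefore consequences of spectral invariance. On products of constant curvature surfaces with constant fields, and on one-dimensional Higgs profiles, we prove uniqueness to all orders.

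PACS numbers: 02.40, 04.62, 12.10.

---

The eigenvalues of the Dirac operator of a Riemannian spin manifold determine its volume, its total scalar curvature and an infinite sequence of further integrals, the heat coefficients. In noncommutative geometry the same operator $D$ also carries the gauge and Higgs fields. Chamseddine and Connes [1,2] proposed to base the dynamics of all these fields on two hypotheses. The first is a symmetry principle: geometries with the same spectrum have the same action. The second is the formula

$$
I=\operatorname{Tr}\chi(D/\Lambda). \tag{1}
$$

The expansion of (1) for large $\Lambda$ gives the bosonic action of the standard model coupled to gravity, with relations among its couplings.

Later work enlarged the finite geometry by right-handed neutrinos [3] and a scalar singlet [4]. It also replaced (1) by a zeta value [5], or identified a particular $\chi$ with an entropy [6]. In each case one chooses a functional and then expands it. The reason given for choosing (1) is additivity under disjoint unions, both in [1] and in the recent account [7]. This is a motivation and not a proof, since every coefficient in an asymptotic expansion of the heat or wave trace is also additive. It leaves open whether another action obeying the same principle could have different couplings. We shall prove that it cannot.

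The closest results known to us concern the scalar Laplacian. Schueth [8] and Arias-Marco and Schueth [9] showed that the individual curvature terms in its heat coefficients of orders four and six are not spectral invariants. Here we must exclude every combination except the heat coefficients themselves, in dimension four and with a prescribed fermion representation. We do so by means of linear relations among the spectra of different manifolds. Doyle and Rossetti [10] used relations of this kind to construct disconnected isospectral flat orbifolds.

We first fix the class of geometries. Let $\mathcal G$ be a compact connected Lie group. It acts unitarily on a finite-dimensional space $\mathcal H_F$, commuting with a grading $\gamma_F$, and orthogonally on a real space $V$ of scalar fields. Let $\mathcal Y$ be a set of *Yukawa maps*, that is, equivariant linear maps from $V$ to the odd Hermitian operators on $\mathcal H_F$. A *configuration* $X$ consists of:

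- a closed connected Riemannian spin four-manifold $M$;
- a principal $\mathcal G$-bundle with a connection $A$;
- a smooth section $\varphi$ of the associated $V$-bundle;
- an element $y\in\mathcal Y$.

Its Dirac operator and heat trace are

$$
D_X=D_A+\gamma_5\otimes y(\varphi),\qquad Z_X(t)=\operatorname{Tr}e^{-tD_X^2}\sim\sum_{d\geq0}a_d(X)\,t^{(d-4)/2},
$$

with $a_d=0$ for odd $d$. Since $D_X$ anticommutes with $\gamma_5\otimes\gamma_F$, its spectrum is symmetric. Knowing the spectrum with multiplicities is thus the same as knowing $Z_X$.

A *local action* is the integral of an $SO(4)\times\mathcal G$-invariant polynomial in the Riemann tensor, the curvature $F$ of $A$, the field $\varphi$ and their covariant derivatives. Its real coefficients may depend on $y$ in any way, even discontinuously. We give dimension one to $\varphi$ and $\nabla$ and dimension two to the curvatures, and write $I=\sum_d I_d$ accordingly. The heat coefficient $a_d$ is a local action of dimension $d$ [11].

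A local action is additive over disjoint unions. The symmetry principle of [1] therefore reads

$$
\sum_i Z_{X_i}=\sum_j Z_{X'_j}\quad\Longrightarrow\quad\sum_i I(X_i)=\sum_j I(X'_j) \tag{2}
$$

for finite sums. We call $I$ *spectral* if (2) holds.

We make one assumption on the finite geometry, namely that one quark mass can be varied while the other masses stay fixed.

**(Q)** *There is a homomorphism $SU(2)\to\mathcal G$ under which $\mathcal H_F=(\mathbb C^2\otimes N_2)\oplus N_1$, with trivial action on $N_2$ and $N_1$. For each $m$ in some open interval $J\subset(0,\infty)$ there are $y_m\in\mathcal Y$ and an $SU(2)$-invariant $v_m\in V$ with the following property. If $y_m(v_m)=(1\otimes\Phi_2)\oplus\Phi_1$, the absolute values of the eigenvalues of $\Phi_j$ consist of $m$, repeated $n_j$ times, and a list independent of $m$. Here $n_2\geq1$ and $n_1\geq0$ are fixed.*

For the standard model of [1] we have $\mathcal H_F=\mathbb C^{45}$, as antiparticles only double all multiplicities. The scalar field is the Higgs doublet $H$, and $y$ is given by the matrices $k^u,k^d,k^e$. Take $SU(2)$ inside the colour group and $v_m=(0,1)$. Then (Q) holds as soon as the top Yukawa coupling ranges over an interval, with the other eight fixed at any values.

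Condition (Q) also holds for a single $y$ in which only the top coupling is nonzero, because one can rescale $v_m$. This is the approximation used for the Higgs mass in [1]. The model with right-handed neutrinos and a singlet [4] satisfies (Q) in the same way, with the singlet component of $v_m$ set to zero.

Our results are the following.

**(I)** *Assume (Q), and let $I$ be a spectral local action. There are real constants $f_0,f_2,f_4$, independent of $y$, such that on every configuration*

$$
I_0+I_1+I_2+I_3+I_4=f_0a_0+f_2a_2+f_4a_4 . \tag{3}
$$

**(II)** *Under the same assumptions, for every $d\geq 0$ there is a constant $f_d$, independent of $y$, such that $I_d=f_da_d$ on the following configurations.*

*(a) $M=\Sigma\times\Sigma'$ is a product of surfaces of constant curvature with area forms $\omega,\omega'$. The field $\varphi$ is parallel. The connection has abelian holonomy and curvature $B\omega+B'\omega'$ with $B,B'$ parallel.*

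*(b) $M=T^3\times S^1$ is a flat product, the connection is trivial, and $\varphi=hv$ for some $v\in V$ and some real function $h$ on $S^1$.*

Conversely, the right side of (3) is spectral, so (I) is a complete classification in these dimensions. Statement (II) fixes to all orders the scalar potential and the Euler–Heisenberg Lagrangian of constant abelian fields, with one free constant at each order.

We begin the proof with three reductions. First, multiplying lengths by $r$ and dividing $\varphi$ by $r$ turns $D$ into $D/r$ and $I_d$ into $r^{4-d}I_d$. This preserves isospectrality, so each $I_d$ is spectral. From now on $I=I_d$.

Second, reversing the orientation changes the sign of $\gamma_5$ and replaces $D_X$ by $\gamma_FD_X\gamma_F$. Hence $I$ does not depend on the orientation, and we may replace its Lagrangian by the $O(4)$-invariant part.

Third, let $\mathcal V$ be the rational vector space spanned by the functions $Z_X$. Any rational relation among them becomes the left side of (2) after clearing denominators and moving the negative terms across. There is therefore a $\mathbb Q$-linear form $\ell$ on $\mathcal V$ with

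$$
I(X)=\ell(Z_X).
$$

No continuity of $\ell$ will be used. For $I=a_d$, the form $\ell$ extracts the coefficient of $t^{(d-4)/2}$.

We next isolate a single fermion. For a Hermitian bundle $E$ with connection and a real function $h$ on $M$, put

$$
z(M,E,h)=\operatorname{Tr}\exp\bigl(-t(D_E+\gamma_5h)^2\bigr).
$$

We write $1$ for the trivial line bundle with trivial connection. Conjugation by $\gamma_5$ shows that $z$ is even in $h$. Charge conjugation shows that a line bundle $L$ and its inverse give the same $z$. For a constant $m$ we have $z(M,E,m)=e^{-tm^2}z(M,E,0)$.

Let $E$ be a rank two bundle with an $SU(2)$ connection. Extend its structure group to $\mathcal G$ as in (Q), and take $\varphi=hv_m$ and $y=y_m$. The heat trace of this configuration is

$$
Z_m(E,h)=\sum_{\nu\in\operatorname{spec}\Phi_2}z(M,E,\nu h)+\sum_{\nu\in\operatorname{spec}\Phi_1}z(M,1,\nu h). \tag{4}
$$

Call a family of functions of $t$, indexed by $(M,E,h)$, *accessible* if it is a finite rational combination of the families $Z_m(E,rh)$ and $Z_m(1\oplus1,rh)$. The coefficients and the numbers $m\in J$, $r\geq0$ must be independent of $(M,E,h)$. We claim that $z(M,1,h)$ and $z(M,E,h)$ are accessible.

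Setting $h=0$ in (4), first for $1\oplus1$ and then for $E$, shows that $z(M,1,0)$ and $z(M,E,0)$ are accessible. By (Q),

$$
\begin{aligned}
Z_m(E,h)-Z_{m'}(E,h)={}&n_2\,[z(M,E,mh)-z(M,E,m'h)]\\
&+n_1\,[z(M,1,mh)-z(M,1,m'h)].
\end{aligned}
$$

Taking $E=1\oplus1$ shows that the second bracket is accessible, and hence so is the first. After rescaling $h$, the differences $z(M,1,rh)-z(M,1,h)$ and $z(M,E,rh)-z(M,E,h)$ are accessible for $r$ near $1$. A telescoping sum extends this to every $r>0$.

Modulo accessible families, (4) now becomes

$$
0\equiv(\operatorname{rank}\Phi_2)\,z(M,E,h)+(\operatorname{rank}\Phi_1)\,z(M,1,h).
$$

Since $\operatorname{rank}\Phi_2>0$, the claim follows, again by treating $E=1\oplus1$ first.

We can therefore define

$$
s(M,E,h)=\ell\bigl(z(M,E,h)\bigr)
$$

for $SU(2)$ bundles, and for line bundles through $2z(M,L,h)=z(M,L\oplus L^{-1},h)$. The functional $s$ is a fixed finite combination of values of $I$. It is thus local of dimension $d$, even in $h$ and independent of the orientation. By construction it respects every rational linear relation among the traces $z$.

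On a flat torus, $s(T^4,1,m)$ is a constant times $m^d\operatorname{Vol}$. The constant vanishes for odd $d$, by evenness. For $I=a_{2k}$ it equals $(-1)^k/(4\pi^2k!)$, which is not zero. So for even $d$ there is a unique $f_d$ such that, after replacing $I$ by $I-f_da_d$,

$$
s(T^4,1,m)=0\quad\text{for all constant } m. \tag{5}
$$

For odd $d$ we put $f_d=0$. We assume (5) from now on, and must show that $I$ vanishes in the cases covered by (I) and (II).

Consider first products of surfaces, for which two spectra are needed. On a flat torus of area $4\pi/b$, a line bundle of degree one with constant field has $B=b/2$. The eigenvalues of $D^2$ are the Landau levels $nb$, of multiplicity one for $n=0$ and two for $n\geq1$.

On a sphere of Gauss curvature $K$, a monopole bundle of degree $q\geq0$ has $B=qK/2$. There are $q$ zero modes, and the other eigenvalues of $D^2$ are $Kn(n+q)$, $n\geq1$, of multiplicity $2(2n+q)$ [12]. The two heat traces are $T(e^{-tb})$ and $S_q(e^{-tK})$, where

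$$
T(x)=\frac{1+x}{1-x},\qquad x^{q^2/4}S_q(x)=q\,x^{q^2/4}+\sum_{\nu\in q/2+\{1,2,\dots\}}4\nu\,x^{\nu^2}.
$$

They satisfy

$$
(1+x^c)(1-x^b)\,T(x^b)=(1+x^b)(1-x^c)\,T(x^c), \tag{6}
$$

$$
(1+x^2)\,T(x)=(1+x)^2\,T(x^2), \tag{7}
$$

$$
\begin{aligned}
&(1+x)\bigl[x^{q^2/4}S_q(x)-x^{(q+2)^2/4}S_{q+2}(x)\bigr]\\
&\qquad=(1-x)\,T(x)\bigl[q\,x^{q^2/4}+(q+2)\,x^{(q+2)^2/4}\bigr],
\end{aligned} \tag{8}
$$

$$
x\,S_2(x)=2S_0(x^4)+2x\,S_1(x^4). \tag{9}
$$

The first two are immediate. In (8) the two series cancel except for their first terms, so that the two square brackets are equal. In (9) the left side is $2x+\sum_{\nu\geq2}4\nu x^{\nu^2}$, and the right side splits this into even and odd $\nu$.

Multiplication by a power of $x$ adds a constant to the squared mass, so these are isospectrality statements. For instance, (9) compares one unit sphere of charge two and unit mass with four spheres of radius $1/2$. Two of the four have no charge or mass, and two have unit charge and unit mass. The integral of $K$ is $4\pi$ on one side and $16\pi$ on the other, while the integral of $K/6+m^2$ is $14\pi/3$ on both.

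Let $M=\Sigma\times\Sigma'$ have constant curvatures $K,K'$, and let $L$ have constant fields $B,B'$. By locality and evenness,

$$
s(M,L,m)=\operatorname{Vol}(M)\,P(K,B;K',B';m^2)
$$

for a polynomial $P$ that is symmetric under exchange of the two factors. Fix the second factor with its line bundle, and write $p(K,B,\mu)=P(K,B;K',B';\mu)$. We prove that

$$
p(0,0,\mu)\equiv0\quad\Longrightarrow\quad p\equiv0. \tag{10}
$$

Heat traces are multiplicative on products. We may therefore multiply any of (6)–(9) by $e^{-t\mu}$, $\mu\geq0$, and by the heat trace of the second factor, and then apply $\ell$. The results are polynomial identities in $\mu$. Let $\tau_b$ denote the shift $\mu\mapsto\mu+b$, and put

$$
\Gamma_b(\mu)=\frac{4\pi}{b}\,p(0,b/2,\mu).
$$

Relation (6) with $x=e^{-t}$ gives

$$
(1+\tau_c)(1-\tau_b)\Gamma_b=(1+\tau_b)(1-\tau_c)\Gamma_c .
$$

As $c\to0$, the explicit expression $(1-\tau_c)\Gamma_c$ tends to $-4\pi\,\partial_\mu p(0,0,\mu)=0$. Hence $(1-\tau_b)\Gamma_b=0$, and the polynomial $\Gamma_b$ is independent of $\mu$.

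Relation (7) with $x=e^{-tb}$ now gives $2\Gamma_b=4\Gamma_{2b}$, that is, $p(0,b/2,\mu)=p(0,b,\mu)$. A polynomial with this property is constant in $b$. Thus $p(0,B,\mu)=0$ and $\Gamma_b=0$.

Next take $x=e^{-tK}$ in (8). Its right side involves only tori and contributes zero. The operator $1+\tau_K$ is injective on polynomials, so

$$
p\bigl(K,\,qK/2,\,\mu+Kq^2/4\bigr)
$$

has the same value for $q=0,2,4,\dots$. Being a polynomial in $q$, it is independent of $q$. In other words,

$$
p(K,B,\mu+B^2/K)=p(K,0,\mu)\qquad(K>0). \tag{11}
$$

Finally, (9) gives

$$
\frac{4\pi}{K}\,p(K,K,\mu+K)=\frac{2\pi}{K}\,p(4K,0,\mu)+\frac{2\pi}{K}\,p(4K,2K,\mu+K).
$$

By (11) this says that $p(K,0,\mu)=p(4K,0,\mu)$. So $p(K,0,\mu)$ is independent of $K$, and is zero. Together with (11) this proves (10).

Apply (10) first with a flat second factor without flux, where its hypothesis is (5). We obtain $P(K,B;0,0;\mu)=0$, and by symmetry $P(0,0;K',B';\mu)=0$. This is the hypothesis of (10) for an arbitrary second factor. Hence

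$$
P\equiv0. \tag{12}
$$

In a configuration of type (a), $y(\varphi)$ commutes with the abelian holonomy group. The fermion bundle then splits into parallel line bundles $L_j$, on which $y(\varphi)$ takes constant values $m_j$. Thus $I(X)=\sum_j s(M,L_j,m_j)=0$, which proves (II a).

We turn to nonconstant scalar fields. On $T^3\times S^1$, with $h$ a function on the circle,

$$
(D+\gamma_5h)^2=-\Delta+h^2+\epsilon h',
$$

where $\epsilon$ is a constant traceless Hermitian involution. Thus $z$ is determined by $T^3$ and the periodic spectra of the two operators $-\partial^2+h^2\pm h'$.

For any smooth real function $u$ on the circle put

$$
h_\pm=\sinh u\pm\tfrac12u',\qquad w_\pm=\cosh u\pm\tfrac12u'.
$$

The pair $h_\pm$ is the classical Bäcklund transformation of the modified Korteweg–de Vries equation, and the factorization that follows is the usual commutation method [13]. For either sign $\sigma$, direct substitution gives

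$$
-\partial^2+h_\pm^2+\sigma h_\pm'+1=-\partial^2+w_\sigma^2\pm w_\sigma'=(\pm\partial+w_\sigma)(\mp\partial+w_\sigma).
$$

The two factors are invertible on the circle, because $\int w_\sigma>0$. Their products in the two orders are therefore isospectral. It follows that $z(M,1,h_+)=z(M,1,h_-)$, and so

$$
s(h_+)=s(h_-)\quad\text{for every }u. \tag{13}
$$

We show that the even local functionals of $h$ of dimension $d\geq1$ that satisfy (13) on all circles form a space of dimension at most one. This is the analogue of the uniqueness of the polynomial conservation laws of the Korteweg–de Vries equation [14].

Take a nonzero functional of this kind, and let $n\geq2$ be the lowest degree in $h$ that occurs in it. In Fourier variables, its part of degree $n$ is given by a nonzero symmetric polynomial $\rho(\omega_1,\dots,\omega_n)$ on the hyperplane $\sum\omega_j=0$. This polynomial is homogeneous of degree $d-n$. Replace $u$ by $\delta u$ in (13), take the coefficient of $\delta^n$ and polarize. We find

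$$
\rho(\omega)\Bigl[\prod_j\bigl(1+\tfrac i2\omega_j\bigr)-\prod_j\bigl(1-\tfrac i2\omega_j\bigr)\Bigr]=0
$$

on a lattice spanning the hyperplane, and hence on the whole hyperplane. There the cubic part of the bracket is $-\frac{i}{12}\sum\omega_j^3$, which is not identically zero when $n\geq3$. So $n=2$ and $\rho(\omega,-\omega)=c\,\omega^{d-2}$ with $c\neq0$. By symmetry, $d$ is even.

The functional is thus determined by the single number $c$, and for odd $d$ the space is zero. For even $d$ it is spanned by the heat coefficient, which does not vanish on nonzero constants. By (5) we conclude that

$$
s(T^3\times S^1,1,h)=0. \tag{14}
$$

For $d=0$ this is (5) itself. A configuration of type (b) has heat trace $\sum_\nu z(M,1,\nu h)$, summed over the eigenvalues of $y(v)$. This completes the proof of (II).

Now let $d\leq4$. We first show that $s$ vanishes identically. For $d=0$ this follows from (5), and for $d=1,3$ there is no invariant even in $h$. For $d=2$ the only terms are the scalar curvature $R$ and $h^2$, and (12) excludes both.

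For $d=4$ the Lagrangian of $s$ on $SU(2)$ bundles is, up to a divergence,

$$
c_1R^2+c_2C^2+c_3\,{}^*\!R\,{}^*\!R+c_4Rh^2+c_5h^4+c_6|dh|^2+c_7|F|^2 .
$$

Here $C$ is the Weyl tensor and ${}^*\!R\,{}^*\!R$ is the Euler density. On $\Sigma\times\Sigma'$ we have

$$
R=2(K+K'),\qquad C^2=\tfrac13R^2,\qquad {}^*\!R\,{}^*\!R=8KK'.
$$

So (12), used only for $B'=0$, gives $c_1+c_2/3=0$ and $c_3=c_4=c_5=c_7=0$. Equation (14) then gives $c_6=0$. One term is left:

$$
s(M,E,h)=\alpha\,\operatorname{rank}(E)\int_M(R^2-3C^2). \tag{15}
$$

It is invisible on products of surfaces. We remove it by a relation among three-spheres.

Put $x=e^{-t}$ and

$$
\theta(x)=\sum_{n\in\mathbb Z}x^{n^2},\qquad\psi(x)=\sum_{n\in\mathbb Z}n^2x^{n^2}.
$$

On $S^3$ of radius $1/2$, the Dirac eigenvalues are $\pm\nu$ for odd $\nu\geq3$, each of multiplicity $(\nu^2-1)/4$ [15]. The heat trace $W$ therefore satisfies

$$
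4W=\psi(x)-4\psi(x^4)-\theta(x)+\theta(x^4).
$$

Next twist the Dirac operator of the unit $S^3$ by its own spinor bundle, with the Levi-Civita connection. This is an $SU(2)$ bundle, and the square of the twisted operator is the Hodge Laplacian on $\Lambda^0\oplus\Lambda^1$ [16]. Its spectrum is as follows [17]:

- on functions, $n^2-1$ with multiplicity $n^2$, for $n\geq1$;
- on exact one-forms, the same for $n\geq2$;
- on coexact one-forms, $n^2$ with multiplicity $2(n^2-1)$, for $n\geq2$.

Summing these gives the heat trace

$$
U(x)=(1+x^{-1})\,\psi(x)-\theta(x).
$$

For radius $1/2$ the trace is $U(x^4)$. Eliminating $\psi(x)$ and $\psi(x^4)$, we obtain

$$
\begin{aligned}
&4(1+x)(1+x^4)\,W-x(1+x^4)\,U(x)+4x^4(1+x)\,U(x^4)\\
&\qquad=(1+x)(1-3x^4)\,\theta(x^4)-(1+x^4)\,\theta(x).
\end{aligned} \tag{16}
$$

Multiplying a three-dimensional heat trace by $2\theta(x)$ amounts to taking the product with a circle of length $2\pi$. Multiply (16) by $2\theta(x)(1+x)$, and on the right use $1+x=(1-x)T(x)$. The right side becomes an integer combination of traces $z$ on flat tori $T^2\times S^1\times S^1$, with constant flux and constant masses. By (15), $\ell$ vanishes on it.

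The left side becomes a combination of traces on $S^3\times S^1$ with constant masses. If the sphere has radius $r$, then $C=0$ and $\int R^2=144\pi^3/r$. By (15), the traces $W$, $U(x)$ and $U(x^4)$ contribute $2$, $2$ and $4$ times $144\pi^3\alpha$, whatever the mass. We may therefore set $x=1$ in their polynomial coefficients, and find

$$
2\,(16\cdot2-2\cdot2+8\cdot4)\cdot144\pi^3\alpha=0 .
$$

Hence $\alpha=0$, and $s\equiv0$ for all $d\leq4$.

It remains to return to $I$. Fix any $y\in\mathcal Y$. Up to a divergence, an $O(4)\times\mathcal G$-invariant Lagrangian of dimension at most four has the form

$$
\mathcal L_{\rm grav}+u_1(\varphi)+R\,u_2(\varphi)+\kappa(\nabla_\mu\varphi,\nabla^\mu\varphi)+\eta(F_{\mu\nu},F^{\mu\nu}).
$$

Here $\mathcal L_{\rm grav}$ involves only the metric, and $u_1,u_2$ are polynomials without constant term. The forms $\kappa$ and $\eta$ are symmetric and bilinear, on $V$ and on the Lie algebra of $\mathcal G$ respectively.

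For the trivial connection and $\varphi=hv$, on any $M$, we have $I=\sum_\nu s(M,1,\nu h)=0$. Taking $h=0$ shows that $\mathcal L_{\rm grav}$ always integrates to zero. Constant $h$ on $T^4$ gives $u_1=0$, and constant $h$ on $S^2\times T^2$ then gives $u_2=0$. Nonconstant $h$ gives $\kappa(v,v)=0$ for every $v$.

Finally take $\varphi=0$ and $A=a\,Q$ on the trivial bundle, with $a$ a one-form that is not closed and $Q$ in the Lie algebra. The fermions split into line bundles, so again $I=0$, and therefore $\eta(Q,Q)=0$. All terms vanish, and (I) is proved.

The proof of (I) needs only trivial principal bundles. It uses (12) only with flux through one factor, and $SU(2)$ bundles over surfaces and over $S^3$ are trivial. So (I) remains true if both the hypothesis and the conclusion are restricted to the product algebras $C^\infty(M)\otimes\mathcal A_F$ of [1].

We now apply (I) to the standard model. Its general parity-even bosonic action of dimension at most four has twelve couplings, each a priori an arbitrary function of the Yukawa matrices. Spectral invariance reduces them to three numbers and excludes the parity-odd terms. Put

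$$
Y_n=\operatorname{Tr}\bigl(3|k^u|^n+3|k^d|^n+|k^e|^n\bigr).
$$

With $R>0$ on spheres, the known heat coefficients [2,11] give for (3)

$$
\begin{aligned}
\frac1{4\pi^2}\int d^4x\sqrt g\,\Bigl[\,&45f_0-f_2\Bigl(\frac{15}4R+2Y_2|H|^2\Bigr)+f_4\Bigl(-\frac9{16}C^2+\frac{11}{32}\,{}^*\!R\,{}^*\!R\\
&+g_3^2\,G^i_{\mu\nu}G^{\mu\nu i}+g_2^2\,F^\alpha_{\mu\nu}F^{\mu\nu\alpha}+\frac53g_1^2\,B_{\mu\nu}B^{\mu\nu}\\
&+Y_2|\nabla H|^2+\frac16Y_2R|H|^2+Y_4|H|^4\Bigr)\Bigr].
\end{aligned} \tag{17}
$$

As in [3], $Y_4$ has no term mixing $k^u$ with $k^d$, because $H$ is orthogonal to its conjugate doublet. The mixed term printed in [1,2] is absent.

Suppose $f_4>0$ and $Y_2>0$, and normalize the kinetic terms. The gauge couplings, the quartic coupling $\lambda$ and the coefficient $\xi$ of $R|H|^2$ then satisfy

$$
g_3^2=g_2^2=\frac53g_1^2,\qquad\lambda=4g_3^2\,\frac{Y_4}{Y_2^2},\qquad\xi=\frac16, \tag{18}
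$$

and there is no $R^2$ term. The ratio of the Weyl term to the Yang–Mills term is fixed, as is the ratio of the Higgs mass term to the Einstein term.

The first relation in (18) has a direct explanation, which needs neither (Q) nor disjoint unions. The weights of one generation are, up to sign, those of $\bar{\mathbf 5}\oplus\mathbf{10}$. For $H=0$ and $Q$ in the Cartan algebra, the fields $aQ$ and $a\,w(Q)$ are therefore isospectral for every $w$ in the Weyl group of $SU(5)$. This group acts irreducibly on the Cartan algebra, which fixes $\eta$ up to a factor.

The same conclusions hold for nonlocal actions with a local expansion. Suppose that $I_\Lambda$ satisfies (2) for each $\Lambda$, and has an expansion for large $\Lambda$ in an asymptotic scale, such as powers and logarithms, with local coefficients. By uniqueness of asymptotic expansions each coefficient satisfies (2), so (I) and (II) apply to it.

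Conversely, any positive $f_0,f_2,f_4$ arise from (1). Indeed, for the action $\operatorname{Tr}\chi(D^2/\Lambda^2)$ they are $\Lambda^4\int_0^\infty u\chi(u)\,du$, $\Lambda^2\int_0^\infty\chi(u)\,du$ and $\chi(0)$, and these can be prescribed independently with $\chi$ positive.

This bears on the comparison with experiment. In [1] the relations (18) led to a weak mixing angle about ten percent too small, and to a Higgs mass of 170–180 GeV, which has since been excluded. By (I), no other local spectral action on the same fields can alter these relations among the bare couplings. Any correction must come from outside them, for example from new fields as in [4], or from threshold effects and operators of higher dimension.

In summary, for local actions the principle that only the spectrum matters already implies the standard model and gravitational action (17), without the trace formula (1). At every higher order it leaves exactly one free constant on the backgrounds of (II). The proof uses disjoint unions in an essential way, and we do not know whether (I) holds if (2) is imposed only on connected manifolds. Nor have we settled the case of a single generic Yukawa map, or the classification of the terms of higher dimension that vanish on the backgrounds of (II).
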